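# Cutting off the variation: a short proof of the cohomology theorem for the graded variational bicomplex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giachetta, Mangiarotti and Sardanashvily computed the cohomology of three complexes of graded forms of bounded jet order over an arbitrary manifold: the de Rham complex, the short variational complex and the one-contact complex. We give a self-contained proof in three short steps. The key observation is that a cutoff function commutes with the total differential if it multiplies the variation of the field rather than the form. Local homotopy operators can therefore simply be added up. The proof needs no sheaf cohomology, Mayer–Vietoris argument, connection, symbol complex or induction on the order.

## 1. The theorem

We use the setting of [1]. Let $X$ be a smooth manifold of dimension $n\ge1$, let $Y\to X$ be an affine bundle, and let $Q\to X$ be a vector bundle. A partition of unity gives a global section of $Y$. Taking it as origin, we regard $Y$ as a vector bundle.

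A *chart* is a coordinate domain $(U,x^\lambda)$ with linear fibre coordinates $s^A$ on $Y\oplus Q$, declared even for $Y$ and odd for $Q$. For a multi-index $\Lambda\in\mathbb N^n$, we write $\Lambda\pm\lambda$ for the result of changing its entry $\Lambda_\lambda$ by $\pm1$.

Over a chart, the algebra $\mathcal S(U)$ of graded forms is generated over $C^\infty(U)$ by
$$
s^A_\Lambda,\qquad dx^\lambda,\qquad \theta^A_\Lambda=ds^A_\Lambda-\sum_\lambda s^A_{\Lambda+\lambda}\,dx^\lambda .
$$
The only relations are $\phi\wedge\sigma=(-1)^{|\phi||\sigma|+[\phi][\sigma]}\sigma\wedge\phi$, where $|\cdot|$ is the form degree and $[\cdot]$ is the Grassmann parity. Under a change of chart the jet coordinates $s^A_\Lambda$ transform linearly, with coefficients depending on $x$. The $\theta^A_\Lambda$ transform by the same formulas.

A form has *order at most $r$* if it involves only generators with $|\Lambda|\le r$. The algebra $\mathcal S$, written $\mathcal S^*_\infty$ in [1], consists of the global forms of bounded order and polynomial degree. It contains the de Rham algebra $\Omega(X)$. Let $\mathcal S^{k,m}$ be its part of degree $k$ in the $\theta$'s and degree $m$ in the $dx$'s. Forms with $k=0$ are called *horizontal*.

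The total derivatives $d_\lambda$ are the commuting derivations of $\mathcal S(U)$ given by
$$
d_\lambda f(x)=\partial_\lambda f,\qquad d_\lambda dx^\mu=0,\qquad d_\lambda s^A_\Lambda=s^A_{\Lambda+\lambda},\qquad d_\lambda\theta^A_\Lambda=\theta^A_{\Lambda+\lambda}.
$$
Put $d_\Lambda=d_1^{\Lambda_1}\cdots d_n^{\Lambda_n}$. The exterior differential is the sum $d=d_H+d_V$ of two anticommuting differentials. Here $d_H=\sum_\lambda dx^\lambda\wedge d_\lambda$, while $d_V$ sends $s^A_\Lambda$ to $\theta^A_\Lambda$ and kills $\theta^A_\Lambda$ and $\Omega(X)$.

Define $\varrho$ on $\mathcal S^{1,n}$ by
$$
\varrho(\psi\wedge\theta^A_\Lambda)=(-1)^{|\Lambda|}\,d_\Lambda\psi\wedge\theta^A\qquad(\psi\text{ horizontal}),
$$
and put $\varrho=0$ on $\mathcal S^{1,m}$ for $m<n$. It is classical that $\varrho$ does not depend on the chart, and Step 2 below reproves this. Put $E_1=\varrho(\mathcal S^{1,n})$, and $\delta=\varrho\,d_V$ on horizontal forms. On $\mathcal S^{0,n}$ this is the Euler–Lagrange operator.

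**Theorem** ([1, Theorem 4.1]).

**(a)** *The inclusion $\Omega(X)\subset\mathcal S$ induces an isomorphism $H^*(X)\cong H^*(\mathcal S,d)$.*

**(b)** *For $0\le m\le n$, it induces an isomorphism from $H^m(X)$ to the cohomology at $\mathcal S^{0,m}$ of*
$$
0\to\mathcal S^{0,0}\xrightarrow{d_H}\mathcal S^{0,1}\xrightarrow{d_H}\cdots\xrightarrow{d_H}\mathcal S^{0,n}\xrightarrow{\ \delta\ }E_1 .
$$

**(c)** *The following sequence is exact:*
$$
0\to\mathcal S^{1,0}\xrightarrow{d_H}\mathcal S^{1,1}\xrightarrow{d_H}\cdots\xrightarrow{d_H}\mathcal S^{1,n}\xrightarrow{\ \varrho\ }E_1\to0 .
$$

We omit the augmentation by $\mathbb R$. In [1] the target of $\delta$ is printed as $0$. The intended top cohomology is $\ker\delta/\operatorname{im}d_H$, as [1, Corollary 4.2] and the published version [2] show.

## 2. Earlier proofs and what is new

**The sheaf proof.** The proof in [1] has three stages.

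1. It quotes the algebraic Poincaré lemma on $\mathbb R^n$ (see [4]) and extends it to one-contact forms.
2. It enlarges $\mathcal S$ to forms of locally bounded order, and computes their cohomology using fine sheaves and the abstract de Rham theorem, in the manner of Takens [5].
3. It returns to bounded order by a Mayer–Vietoris argument with order estimates and a special cover of $X$.

The later treatments [2, 3] follow the same scheme.

**The symbol proof.** For ungraded fields, the shortest global method I know is the one found, in various forms, in Vinogradov [6], Wald [7] and Deligne–Freed [8]. It adapts to graded fields. One filters contact forms by order and identifies the graded pieces with Koszul complexes of bundles. One then solves the equation on symbols, lifts the solution to a global form, and descends by induction on the order. Integration by parts identifies the remaining top cohomology with the image of $\varrho$.

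**Global homotopy operators.** Anderson [9, Theorem 5.56] constructs these for ungraded fields from a symmetric connection. Saunders [10] conjectures a more direct formula, also using a connection.

**What is new.** The contribution here is the proof, and specifically the patching formula (7). It replaces stages 2 and 3 of the sheaf proof. Of the symbol proof we keep only integration by parts and the Koszul identity. The filtration, the identification of symbols, the lifting and the induction are all replaced by the short lemma in Step 2. The top degree is covered by the same identity as the other degrees, and all primitives are given by explicit linear operators.

The ingredients are classical, and each is proved below. Step 1 is the local homotopy built from higher Euler operators [9, 11], written so that it can be checked in one calculation. Step 3 is the usual scaling homotopy in the fields. The product $\star$ in Step 2 is the second module structure $(f^+\Delta)(u)=\Delta(fu)$ on differential operators, familiar from Spencer complexes [12, §1]. Cutting off the argument of an operator is also a standard way to globalize Green's formula. I am not aware of its earlier use to patch the homotopy operators of the variational bicomplex.

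## 3. Proof

### Step 1. Integrate by parts in a chart

Fix a chart $U$, and write $\varrho_U$ for the operator $\varrho$ computed in it. Let $V^m\subset\mathcal S^{1,m}(U)$ consist of the forms $\sum_A\psi_A\wedge\theta^A$ with $\psi_A$ horizontal. Thus no derivative of $\theta$ occurs in $V^m$. This condition is preserved by changes of chart.

Every $\phi\in\mathcal S^{1,m}(U)$ is uniquely a finite sum
$$
\phi=\sum_\Lambda d_\Lambda v_\Lambda,\qquad v_\Lambda\in V^m. \tag{1}
$$
For existence, let $D_\lambda(\psi\wedge\theta^A_\Lambda)=d_\lambda\psi\wedge\theta^A_\Lambda$. Then $d_\lambda-D_\lambda$ raises the index of $\theta$ by $\lambda$. All these operators commute, so the binomial theorem gives
$$
\psi\wedge\theta^A_\Lambda=\sum_{\Gamma\le\Lambda}(-1)^{|\Lambda-\Gamma|}\binom{\Lambda}{\Gamma}\,d_\Gamma\big(d_{\Lambda-\Gamma}\psi\wedge\theta^A\big). \tag{2}
$$
For uniqueness, note that $d_\Lambda(\psi\wedge\theta^A)$ equals $\psi\wedge\theta^A_\Lambda$ plus terms with fewer derivatives on $\theta$. If some $v_\Lambda$ is nonzero, the terms with largest $|\Lambda|$ therefore cannot cancel.

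In the representation (1) we have
$$
d_H(d_\Lambda v)=\sum_\mu d_{\Lambda+\mu}(dx^\mu\wedge v),\qquad\qquad \varrho_U\phi=v_0\quad\text{if }m=n. \tag{3}
$$
The second formula is the term $\Gamma=0$ of (2). In particular, $\varrho_Ud_H=0$ and $\varrho_U$ is the identity on $V^n$.

Let $\iota_\lambda$ be the antiderivation with $\iota_\lambda dx^\mu=\delta^\mu_\lambda$ that kills functions and the $\theta$'s. For $v\in V^m$ define
$$
h(d_\Lambda v)=\sum_\lambda\Lambda_\lambda\,d_{\Lambda-\lambda}(\iota_\lambda v),
$$
omitting terms with $\Lambda_\lambda=0$. Then
$$
\begin{aligned}
(d_Hh+hd_H)(d_\Lambda v)
&=\sum_{\lambda,\mu}\Lambda_\lambda\,d_{\Lambda-\lambda+\mu}\big(dx^\mu\wedge\iota_\lambda v+\iota_\lambda(dx^\mu\wedge v)\big)+\sum_\lambda d_\Lambda\,\iota_\lambda(dx^\lambda\wedge v)\\
&=(|\Lambda|+n-m)\,d_\Lambda v .
\end{aligned}\tag{4}
$$
Here the large bracket equals $\delta^\mu_\lambda v$, and $\sum_\lambda\iota_\lambda(dx^\lambda\wedge v)=(n-m)v$.

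Both $d_H$ and $h$ preserve the number $e=|\Lambda|+n-m$. It vanishes only when $\Lambda=0$ and $m=n$, and by (3) the projection onto that summand is $\varrho_U$. Put $H_U=h/e$ where $e>0$, and $H_U=0$ where $e=0$. Then (4) says that
$$
1=d_HH_U+H_Ud_H+\varrho_U\qquad\text{on }\mathcal S^{1,*}(U). \tag{5}
$$

### Step 2. Cut off the variation

Ordinary multiplication by a function does not commute with $d_H$. Instead we substitute $f\theta^A$ for the variation $\theta^A$.

**Lemma.** *For $f\in C^\infty(X)$, the formula*
$$
f\star(\psi\wedge\theta^A_\Lambda)=\psi\wedge d_\Lambda(f\theta^A)\qquad(\psi\text{ horizontal}) \tag{6}
$$
*defines an operator on one-contact forms that commutes with $d_H$ and does not depend on the chart.*

*Proof.* In a chart, $f\star$ commutes with left multiplication by horizontal forms and, by the Leibniz rule, with each $d_\lambda$. Hence it commutes with $d_H$.

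In a second chart, $\theta'^A=\sum_BM^A_B\theta^B$ for some functions $M^A_B$, and $d'_\mu=\sum_\lambda(\partial x^\lambda/\partial x'^\mu)\,d_\lambda$ on $\mathcal S^{1,0}$. The operator defined in the first chart therefore sends $\theta'^A$ to $f\theta'^A$ and commutes with $d'_\mu$ on $\mathcal S^{1,0}$. So it sends $\theta'^A_\Lambda=d'_\Lambda\theta'^A$ to $d'_\Lambda(f\theta'^A)$, as required. ∎

Take a locally finite cover by charts $U_\alpha$ and a partition of unity with $\operatorname{supp}\chi_\alpha\subset U_\alpha$. By (6), a form $\chi_\alpha\star\xi$ vanishes outside $\operatorname{supp}\chi_\alpha$, so it extends by zero to $X$. Also $\sum_\alpha\chi_\alpha\star\phi=1\star\phi=\phi$. Define
$$
\boxed{\,H\phi=\sum_\alpha\chi_\alpha\star H_{U_\alpha}(\phi|_{U_\alpha})\,.} \tag{7}
$$

This form belongs to $\mathcal S$. Indeed, suppose $\phi$ has order at most $r$. By (2), in every chart $v_\Lambda$ has order at most $2r-|\Lambda|$. Each term of (7) is a constant multiple of some $d_{\Lambda-\lambda}(\chi_\alpha\iota_\lambda v_\Lambda)$, so it has order at most $2r-1$, whatever $\alpha$ is. (If $r=0$, then $H\phi=0$.) The polynomial degree does not increase.

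Now apply $\chi_\alpha\star$ to (5) and sum over $\alpha$. By the Lemma,
$$
\phi=d_HH\phi+Hd_H\phi+R\phi,\qquad\text{where }R\phi=\sum_\alpha\chi_\alpha\,\varrho_{U_\alpha}\phi .
$$
For $m<n$ we have $R\phi=0$. For $m=n$ we have $d_H\phi=0$, and $R\phi$ lies in $V^n$ on every chart $U$. Applying $\varrho_U$ then gives $\varrho_U\phi=R\phi|_U$. So $\varrho=R$ is globally defined, and
$$
1=d_HH+Hd_H+\varrho\qquad\text{on }\mathcal S^{1,*}. \tag{8}
$$

Thus a one-contact form killed by $d_H$ and $\varrho$ equals $d_HH\phi$, which is zero if $m=0$. Since $\varrho\,d_H=0$, and $\varrho$ maps onto $E_1$ by definition, this proves **(c)**.

### Step 3. Scale the fields

Call the total degree in the $s$'s and $\theta$'s the *weight*. It is independent of the chart and is preserved by $d_H$ and $d_V$. The part of weight zero is $\Omega(X)$. Let $\pi$ be the projection onto it.

Let $i$ be the antiderivation that kills horizontal forms and sends $\theta^A_\Lambda$ to $s^A_\Lambda$. It is globally defined because these generators transform alike. We have
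$$
i\,d_H+d_H\,i=0,\qquad i\,d_V+d_V\,i=w\quad\text{in weight }w .
$$
Both sides of each identity are derivations, so it suffices to check generators. The only cases with nonzero terms are
$$
i\,d_H\theta^A_\Lambda=-\sum_\lambda s^A_{\Lambda+\lambda}dx^\lambda=-d_H\,i\,\theta^A_\Lambda,\qquad
i\,d_Vs^A_\Lambda=s^A_\Lambda,\qquad d_V\,i\,\theta^A_\Lambda=\theta^A_\Lambda .
$$
Put $K=i/w$ in weight $w>0$, and $K=0$ in weight $0$. Then
$$
Kd_H+d_HK=0,\qquad Kd_V+d_VK=1-\pi . \tag{9}
$$
Adding these gives $Kd+dK=1-\pi$, which proves **(a)**.

If $\phi$ is horizontal, then $K\phi=0$, so $\phi-\pi\phi=Kd_V\phi$. Expand $d_V\phi$ by (8), and use that $d_H$ anticommutes with $K$ and $d_V$. With $G=-KHd_V$ we obtain
$$
\phi=\pi\phi+d_HG\phi+Gd_H\phi+K\delta\phi . \tag{10}
$$
The cocycles of the complex in (b) are the horizontal forms with $d_H\phi=0$ and $\delta\phi=0$. They include the closed forms on $X$. By (10), every cocycle $\phi$ is cohomologous to $\pi\phi$, which is a closed form on $X$. Finally, if $\omega\in\Omega(X)$ equals $d_H\xi$, then $\omega=d(\pi\xi)$ is already exact on $X$. This proves **(b)** and completes the proof of the Theorem. ∎

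## 4. Consequences

This section is not needed for the proof above. It recovers the cohomological results that [1] derives from the Theorem.

**The first variational decomposition** ([1, Proposition 4.3]). For $L\in\mathcal S^{0,n}$, apply (8) to $dL=d_VL$. This gives
$$
dL=\delta L-d_H\Xi,\qquad \Xi=-Hd_VL .
$$
The form $\Xi$ is global and linear in $L$, and its support lies in that of $L$. If $L$ has order $r\ge1$, then $\Xi$ has order at most $2r-1$.

Steps 1 and 2 need neither polynomial coefficients nor the affine structure of $Y$. For forms with smooth coefficients on the jets of an arbitrary fibre bundle, use fibred charts on $Y$ and take $\chi_\alpha\in C^\infty(Y)$. The same argument then gives (8), and with it [1, Proposition 2.3].

**Iterated cohomology** ([1, Theorems 7.2 and 7.3]). Let $\mathbf s$ be a linear operator on $\mathcal S^{0,*}$ that preserves form degree, kills $\Omega(X)$, and satisfies $\mathbf s^2=0$ and $\mathbf s d_H+d_H\mathbf s=0$. The operator attached in [1] to a nilpotent generalized supersymmetry is of this kind. Let $H^m(\mathbf s|d_H)$ be the cohomology of $\mathbf s$ acting on $H^m(\mathcal S^{0,*},d_H)$, and let
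$$
\gamma:H^{<n}(X)\to H(\mathcal S^{0,*},\mathbf s+d_H)
$$
be induced by inclusion.

**Corollary.** *For $m<n$ we have $H^m(\mathbf s|d_H)\cong H^m(X)$. In degree $n$ there is an exact sequence*
$$
0\to\operatorname{coker}\gamma\to H^n(\mathbf s|d_H)\to\ker\gamma\to0 .
$$

*Proof.* The first claim follows from (b), because $\mathbf s$ kills $\Omega(X)$. For the second, put
$$
\mathcal A=\mathcal S^{0,<n}\oplus d_H\mathcal S^{0,n-1},\qquad \mathcal B=\Omega^{<n}(X)\oplus d\,\Omega^{n-1}(X).
$$
Both are stable under $\mathbf s$ and $d_H$, and by (b) the quotient $\mathcal A/\mathcal B$ is $d_H$-acyclic.

This quotient is also $(\mathbf s+d_H)$-acyclic. Indeed, the component of highest form degree of a cocycle is $d_H$-closed, so it equals some $d_H\eta$. Subtracting $(\mathbf s+d_H)\eta$ lowers the highest degree, and repeating this reduces the cocycle to zero.

Hence $H(\mathcal A,\mathbf s+d_H)\cong H(\mathcal B,d)=H^{<n}(X)$. The quotient $\mathcal S^{0,*}/\mathcal A=\mathcal S^{0,n}/d_H\mathcal S^{0,n-1}$ has differential $\mathbf s$ and cohomology $H^n(\mathbf s|d_H)$. The exact cohomology sequence of $\mathcal A\subset\mathcal S^{0,*}$ now gives the claim. ∎
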